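\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\pb}{{}^pb}
\newcommand{\ph}{{}^ph}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Forced gradings and a parity condition]{Forced Gradings and a Parity Condition\\ for Quantum Groups}
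\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta$ be a primitive $p$th root of unity, for a prime $p$ larger than the Coxeter number $h$, and let $\sO=\mathbb Z_{(p)}[\zeta]$, with fraction field $K$. A finite ideal of dominant weights determines a quasi-hereditary quotient $A$ of the quantum enveloping algebra over $\sO$, and the radical series of $A_K$ determines a graded $\sO$-algebra $\gr A$. We prove that these graded algebras are all quasi-hereditary if and only if reduction modulo $p$ of irreducible quantum modules preserves the parity of regular highest weights. Singular weights are included. In particular, they are all quasi-hereditary whenever $p>h$ and the Lusztig character formula holds in characteristic $p$. On the other hand, the parity condition fails for every prime with $h<p<c^h$, where $c>1$ is an absolute constant. Thus the theorem stated by Parshall and Scott for regular weights and $p>2h-2$ needs a further hypothesis, and their conjecture that $\gr A$ is standard Q-Koszul modulo $p$ is false. The counterexamples come from a new construction of non-perverse parity sheaves on finite flag varieties, which applies to primes larger than the Coxeter number.
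\end{abstract}

\maketitle

\section{Introduction}
Quasi-hereditary algebras (QHAs) allow one to compare a semisimple group in characteristic $p$ with the corresponding quantum group at a $p$th root of unity. Once highest weights are confined to a finite ideal $\Gamma$, the two representation theories become those of the two fibers of a single algebra $A=A_\Gamma$. This algebra is defined over a discrete valuation ring $\sO$, with residue field $k$ and fraction field $K$, and it is an integral QHA in the sense of \cite{CPS}.

Parshall and Scott \cite{PS1} introduced the forced grading
$$\gr A=\bigoplus_{n\geq0}\frac{A\cap\rad^nA_K}{A\cap\rad^{n+1}A_K}$$
and asked when $\gr A$ is again quasi-hereditary. They gave an abstract criterion, under the assumption that $\gr A_K$ is a QHA \cite[Thm.~4.17]{PS1}. Their main application \cite[Thm.~6.3]{PS1} states that $\gr A_\Gamma$ is a QHA if $p>2h-2$ and $\Gamma$ consists of $p$-regular weights. Assuming also the Lusztig character formula in characteristic $p$, they later obtained the stronger ``standard Q-Koszul'' property for $(\gr A_\Gamma)_k$ \cite{PS3}. They conjectured that this property holds for every $\Gamma$ and every KL-good prime, so for every prime in type $A$ \cite[Conj.~I]{PS4}.

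This paper determines, for $p>h$, exactly when the algebras $\gr A_\Gamma$ are all quasi-hereditary. Let $d(\lambda,\mu)$ be the multiplicity of the modular irreducible $L(\mu)$ in a reduction of the quantum irreducible $L_K(\lambda)$, and let $W_p$ be the affine Weyl group. The \emph{parity condition} asks that
$$d(\lambda,w\cdot\lambda)=0\quad\text{for all $p$-regular dominant $\lambda$ and all $w\in W_p$ of odd length.}$$
Only restricted $\lambda$ need be tested. Our main result, Theorem \ref{main}, says that this condition is necessary for quasi-heredity on all ideals of regular weights, and sufficient for quasi-heredity on all ideals of dominant weights. The Lusztig character formula implies the parity condition. In its presence, therefore, regularity can be dropped and $p>2h-2$ can be weakened to $p>h$ (Corollary \ref{lcf}).

The parity condition can fail. By Theorem \ref{counter}, it fails in type $A_{79}$ for $p=233$, and it fails for every prime with $h<p<c^h$, for some absolute constant $c>1$. So \cite[Conj.~I]{PS4} is false, and \cite[Thm.~6.3]{PS1} is not correct as stated. The proof of the latter uses an isomorphism $\widetilde Q(\lambda_0)_K\cong Q_K(\lambda_0)$, which says that the lift of a projective indecomposable module for the first Frobenius kernel stays indecomposable over $K$. By reciprocity, having this for all restricted $\lambda_0$ amounts to the Lusztig character formula. Williamson's counterexamples to that formula \cite{Wi} appeared after \cite{PS1}.

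In \S3 we give an abstract criterion for $\gr A$ to be a QHA which assumes nothing about $\gr A_K$. It uses certain balanced lattices, an integral relative of Hazi's balanced filtrations of tilting modules \cite{Ha}. In \S4 we study the effect of translation functors on radical series. The main theorem is proved in \S5 by an induction which descends from the Steinberg weights, in the spirit of Libedinsky's light leaves \cite{Li}. The closest result we know is due to Achar and Riche \cite{AR}, who showed that mixed modular perverse sheaves on a flag variety form a positively graded category exactly when the parity sheaves on the dual flag variety are perverse. The counterexamples are in \S6.

Two geometric proofs are postponed. Appendix I shows that, over $K$, translation onto any facet preserves the radical series of a suitable Weyl module. This was anticipated in \cite[\S8]{PS2}; related Ext computations, for KL-good roots of unity, are due to Ko \cite{Ko}. Appendix II shows that if the $p$-canonical basis of $S_n$ differs from the Kazhdan--Lusztig basis, then the flag variety of $GL_{2n-2}$ carries a non-perverse parity sheaf. Such sheaves were known for $GL_{15}$ when $p=2$ \cite{LW} and for $GL_{5p}$ when $p$ is odd \cite{Mc}; see also \cite{BT}. We obtain them in rank $O(\log p)$. In particular they exist with $p>h$, as McNamara expected \cite{Mc}.

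We do not treat primes $p\leq h$. We also do not know whether the parity condition is strictly weaker than the Lusztig character formula.

\section{Notation and preliminary results}
Let $\sO$ be a discrete valuation ring with fraction field $K$ and residue field $k$. Subscripts $K$ and $k$ denote base change, and $\otimes$ means $\otimes_\sO$. Let $A$ be an $\sO$-algebra which is free of finite rank. For an $A$-lattice $M$, write
$$M^n=M\cap\rad^nM_K,\qquad \gr M=\bigoplus_{n\geq0}M^n/M^{n+1},$$
with $M^n=M$ for $n\leq0$. Any homomorphism $M\to N$ carries $M^n$ into $N^n$, and $(M^i)^j=M^{i+j}$ for $i,j\geq0$. Also $A^nM\subseteq M^n$. As in \cite{PS1}, we call $M$ \emph{tight} if equality holds for all $n$. Projective modules are tight.

A \emph{filtered $\sO$-module} is a free module $V$ of finite rank with a finite decreasing filtration by pure submodules $F^nV$, $n\in\mathbb Z$. Duals and tensor products carry the usual filtrations, and $V\langle d\rangle$ is defined by $F^n(V\langle d\rangle)=F^{n-d}V$. A filtered map is a \emph{strict injection} if it has a filtered $\sO$-linear left inverse, and a \emph{strict surjection} if it has a filtered $\sO$-linear right inverse. A short exact sequence is \emph{strict} if it is exact on each $F^n$.

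\begin{lemma}\label{strict}
A filtered map $f$ is a strict injection (resp., surjection) if and only if $(\gr f)_k$ is injective (resp., surjective).
\end{lemma}

\begin{proof}
By Nakayama's lemma, any lift of a homogeneous basis of $(\gr V)_k$ is a basis of $V$ adapted to the filtration. If $(\gr f)_k$ is injective, the image of an adapted basis therefore extends to an adapted basis. If $(\gr f)_k$ is surjective, part of that image is an adapted basis. In either case this gives the required inverse. The converse is clear.
\end{proof}

A \emph{filtered $A$-lattice} is a lattice $M$ filtered by pure submodules with $(F^nM/F^{n+1}M)_K$ semisimple for all $n$. Then $A^iF^nM\subseteq F^{n+i}M$. Unless another filtration is named, we use $F^nM=M^n$.

Now let $A$ be a split QHA over $\sO$ with poset $\Lambda$; see \cite{CPS}, \cite{DS} and \cite[\S3]{PS1}. The irreducible modules for $A_k$ and $A_K$ are $L(\lambda)$ and $L_K(\lambda)$, $\lambda\in\Lambda$. The module $L(\lambda)$ has a projective cover $P(\lambda)=Ae_\lambda$, whose endomorphism ring is local, and
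\begin{equation}\label{brauer}
\dim\Hom(P(\mu)_K,L_K(\lambda))=d(\lambda,\mu).
\end{equation}
The left and right standard lattices are $\Delta(\lambda)$ and $\Delta^\circ(\lambda)$. The costandard lattice $\nabla(\lambda)=\Hom_\sO(\Delta^\circ(\lambda),\sO)$ is always given the dual filtration, which over $K$ is its socle series. An ideal $\Gamma\subseteq\Lambda$ defines a quasi-hereditary quotient $A_\Gamma$.

If $\lambda$ is maximal and $e=e_\lambda$, then $\Delta(\lambda)=Ae$, $\Delta^\circ(\lambda)=eA$ and $eAe=\sO$, and multiplication $Ae\otimes eA\to A$ is injective with pure image. The last two properties say that $AeA$ is a split heredity ideal.

\section{A criterion for quasi-heredity}
In this section $A$ is any split QHA over $\sO$ with poset $\Lambda$.

\begin{definition}
A filtered $A$-lattice $X$ is \emph{balanced of weight $\lambda$} if:
\begin{itemize}
\item[(1)] all composition factors $L(\mu)$ of $X_k$ have $\mu\leq\lambda$, and $L(\lambda)$ occurs once;
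\item[(2)] there are $A$-homomorphisms $\Delta(\lambda)\to X$ and $X\to\nabla(\lambda)$, the first a strict injection and the second a strict surjection.
\end{itemize}
\end{definition}

The implication (c)$\Rightarrow$(a) below is essentially \cite[Thm.~4.17]{PS1}. Condition (d) is what will carry us from regular to singular weights.

\begin{theorem}\label{criterion}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $\gr A$ is a split QHA over $\sO$ with poset $\Lambda$.
\item[(b)] $(\gr A)_k$ is a QHA with poset $\Lambda$.
\item[(c)] $\gr A_K$ is a QHA with poset $\Lambda$, and all $\Delta(\lambda)$ and $\Delta^\circ(\lambda)$ are tight.
\item[(d)] There is a balanced lattice of each weight $\lambda\in\Lambda$.
\end{itemize}
When they hold, the standard modules of $\gr A$ are the $\gr\Delta(\lambda)$, and $A^n\to A_\Gamma^n$ is surjective for all $n$ and all ideals $\Gamma$. Moreover, each $P(\mu)$ is built by strict extensions from lattices $\Delta(\lambda)\langle d\rangle$ with $d\geq0$.
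\end{theorem}

\begin{proof}
List $\Lambda$ as $\lambda_1,\dots,\lambda_r$ so that each $\Lambda_i=\{\lambda_i,\dots,\lambda_r\}$ is an ideal. Put $A_i=A_{\Lambda_i}$, $e_i=e_{\lambda_i}$ and $V_i=\Delta(\lambda_i)\otimes\Delta^\circ(\lambda_i)=A_ie_i\otimes e_iA_i$. We show that each of (a)--(d) is equivalent to:
\begin{equation}\label{star}
\text{every multiplication map $m_i:V_i\to A_i$ is a strict injection.}
\end{equation}

The map $\gr m_i$ is multiplication $(\gr A_i)e_i\otimes e_i(\gr A_i)\to\gr A_i$. By Lemma \ref{strict}, $m_i$ is strict if and only if $e_i$ generates a split heredity ideal in $\gr A_i$, and if and only if it generates a heredity ideal in $(\gr A_i)_k$. In that case the image of $m_i$ is a filtered direct summand of $A_i$. The image of $A_i^n$ in $A_{i+1}$ is then pure, so it equals $A_{i+1}^n$. Thus
\begin{equation}\label{chain}
0\to V_i\to A_i\to A_{i+1}\to0
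\end{equation}
is strict, and $\gr A_{i+1}$ is the quotient of $\gr A_i$ by the ideal generated by $e_i$. By induction on $i$, both (a) and (b) are equivalent to (\ref{star}). In particular (\ref{star}) does not depend on the listing. The sequences (\ref{chain}), and their products on the right with $e_\mu$, give (c) and the final assertions of the theorem.

Assume (c). Tightness provides filtered $\sO$-linear sections $\Delta(\lambda_i)\to Ae_i$ and $\Delta^\circ(\lambda_i)\to e_iA$. Multiplying them gives a filtered map $\bigoplus_iV_i\to A$, which is bijective because $A$ is a QHA. The previous paragraph, applied over $K$, shows that the $n$th filtration terms on the two sides have equal rank. Both are pure, so the map is a filtered isomorphism. Hence $m_1$ is strict, and passing to successive quotients gives (\ref{star}).

For (d), fix $i$ and abbreviate $e=e_i$, $\Delta=\Delta(\lambda_i)$, and so on. Let $\xi_0\in e\nabla$ be the element with $\xi_0(e)=1$. Then $b\xi=\xi(b)\xi_0$ for $b\in\Delta^\circ=eA_i$ and $\xi\in\nabla$.

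Let $X$ be balanced of weight $\lambda_i$. It is an $A_i$-module, and the maps $e\Delta\to eX\to e\nabla$ are isomorphisms. We may assume that their composite sends $e$ to $\xi_0$. Choose a filtered $\sO$-linear retraction $\alpha:X\to\Delta$ and section $\beta:\nabla\to X$. Then $a\mapsto\alpha a\beta$ is a filtered map $A_i\to\Hom_\sO(\nabla,\Delta)=V_i$. For $c\in\Delta$ and $b\in\Delta^\circ$ we have $\alpha(cb\,\beta(\xi))=\xi(b)c$, so this map is left inverse to $m_i$. Thus (d) implies (\ref{star}).

Finally, assume (\ref{star}). Given $\lambda$, choose the listing so that $\Lambda_i=\{\mu\mid\mu\leq\lambda\}$. The evaluation $\Delta^\circ\otimes\nabla\to\sO$ is a strict surjection; let $V$ be its kernel. The map $m_i\otimes1$ embeds $\Delta\otimes\Delta^\circ\otimes\nabla$ strictly in the free module $A_i\otimes\nabla$. Put $X=(A_i\otimes\nabla)/(\Delta\otimes V)$. Then $\Delta$ injects strictly in $X$, and $eX$ has rank one. The action map $A_i\otimes\nabla\to\nabla$ kills $\Delta\otimes V$ and has the filtered section $\xi\mapsto1\otimes\xi$. So $X$ is balanced of weight $\lambda$.
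\end{proof}

\section{Quantum enveloping algebras and translation}
From now on $\Phi$ is an irreducible root system with Coxeter number $h$, and $p>h$ is prime. Let $\sO=\mathbb Z_{(p)}[\zeta]$ for a primitive $p$th root of unity $\zeta$. Let $\sC$ be the category of $\sO$-finite integrable type 1 modules for Lusztig's quantum enveloping algebra over $\sO$. Over $k$, these are the modules for the simply connected group with root system $\Phi$. A finite ideal $\Gamma$ in the set $X^+$ of dominant weights determines a split QHA $A_\Gamma$ \cite{DS}.

In proofs we order $X^+$ by the strong linkage relation $\uparrow$. An ideal for the dominance order, in $X^+$ or in its set of $p$-regular weights, is an ideal for $\uparrow$. By (\ref{star}), the choice between the two orders does not affect whether $\gr A_\Gamma$ is a QHA.

The category $\sC$ is a sum of subcategories $\sC_\mu$, one for each weight $\mu$ in the closure of the bottom alcove. The regular summands are all equivalent to $\sC_0$. We label weights in $\sC_0$ by dominant alcoves $x$. The \emph{parity} of $x$ is that of the number of hyperplanes separating it from the bottom alcove. For a simple reflection $s$ of $W_p$, let $xs$ be the alcove across the $s$-wall of $x$. Write $xs>x$ if $xs$ is on the positive side of that wall.

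Fix $\mu$, with stabilizer $W_J$, and let $\bar x$ be the conjugate of $\mu$ in the closure of $x$. Call a dominant alcove $x$ \emph{$J$-low} if $xs>x$ for all $s\in J$. The map $x\mapsto\bar x$ is a bijection from the $J$-low alcoves to the dominant conjugates of $\mu$. We use it to assign parities in $\sC_\mu$. Let $T:\sC_0\to\sC_\mu$ and $T':\sC_\mu\to\sC_0$ be the translation functors. They are exact and biadjoint, and they commute with base change. Moreover:
\begin{itemize}
\item[(T1)] $T\Delta(x)\cong\Delta(\bar x)$ and $T\nabla(x)\cong\nabla(\bar x)$ if $\bar x$ is dominant. Otherwise both vanish.
\item[(T2)] $TL(x)\cong L(\bar x)$ and $TL_K(x)\cong L_K(\bar x)$ if $x$ is $J$-low. Otherwise both vanish.
\item[(T3)] For $J$-low $x$, the module $T'\Delta(\bar x)$ has a filtration with sections $\Delta(xw)$, $w\in W_J$, with $\Delta(x)$ on top. The dual statement holds for $T'\nabla(\bar x)$.
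\end{itemize}
Over $k$ and $K$ these facts are in \cite[II.7]{Ja} and \cite[\S8]{APW}. They follow over $\sO$ because a lattice has a standard or costandard filtration if its reduction does. Each set $J=\{s\}$ occurs for some $\mu$ \cite[II.6.3]{Ja}.

Given a finite ideal $\bar\Gamma$ of dominant conjugates of $\mu$, let $\Gamma$ be the ideal generated by all $x$ with $\bar x\in\bar\Gamma$. Call such a $\Gamma$ \emph{$J$-adapted}. Any finite set of dominant alcoves lies in a $J$-adapted ideal. Since $x\uparrow y$ implies $\bar x\uparrow\bar y$, the functors $T,T'$ restrict to biadjoint functors between modules for $A_\Gamma$ and $A_{\bar\Gamma}$. So they preserve projectives, and $T'P(\bar x)\cong P(x)$ for $J$-low $x$. Taking $\bar\Gamma$ to be generated by $\bar x$ gives:
\begin{itemize}
\item[(T4)] For $J$-low $x$, the module $T'\Delta(\bar x)$ is the projective cover of $L(x)$ over some $A_\Gamma$. The same statement and its dual hold over $K$.
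\end{itemize}

Our input in characteristic $0$ is the theorem of Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG}. Over $\mathbb C$, it identifies the principal block, as a highest weight category, with Iwahori-constructible perverse sheaves on the neutral component of the dual affine Grassmannian. It gives the Lusztig character formula for the $L_K(x)$ and, with \cite[\S4.4]{BGS}, the following facts.
\begin{itemize}
\item[(K1)] $\Ext^1(L_K(x),L_K(y))=0$ if $x$ and $y$ have the same parity.
\item[(K2)] Over $\mathbb C$, each $A_\Gamma$ for the principal block has a Koszul grading. With the irreducibles and the socles of costandard modules in grade $0$, the graded group $\ext^1(L_{\mathbb C}(x),\nabla(y)_{\mathbb C}\langle n\rangle)$ vanishes for $n\neq1$.
\end{itemize}
In particular $\gr(A_\Gamma)_K$ is a QHA for these $\Gamma$. Radical series commute with extension of scalars here, so we use these gradings freely.

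\begin{prop}\label{radical}
If $x$ is $J$-low, then $T(\Delta(x)^n)=\Delta(\bar x)^n$ for all $n$. Dually, $T$ carries the filtration of $\nabla(x)$ to that of $\nabla(\bar x)$.
\end{prop}

The proof is in Appendix I. For a single wall we need more. Part (a) below is an analogue of Irving's results on Loewy length in category $\mathcal O$ \cite{Ir}.

\begin{lemma}\label{wall}
Let $J=\{s\}$ and $xs>x$, and put $M=T'\Delta(\bar x)$.

(a) For any lattice $N$ in $\sC_\mu$, we have $(T'N)^{n+2}\subseteq T'(N^n)\subseteq(T'N)^n$.

(b) For $n\geq0$, we have $\Delta(xs)\cap M^{n+1}=\Delta(xs)^n$ and $T(\Delta(xs)^{n+1})=\Delta(\bar x)^n$.

(c) Let $n\in\{1,2\}$. If a submodule $V\subseteq M$ satisfies $V^j\subseteq T'(\Delta(\bar x)^{n+j-2})$ for all $j\geq0$, then $V\subseteq M^n$.
\end{lemma}

\begin{proof}
By purity we may work over $K$, and we drop the subscript. Let $ys>y$. By adjunction, $T'L(\bar y)$ has head and socle $L(y)$. By the character formula and the Kazhdan--Lusztig multiplication rule, $L(y)$ occurs twice in it. Its other composition factors have the opposite parity and include $L(ys)$. So by (K1), $T'L(\bar y)$ has Loewy length $3$, with these other factors in the middle.

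Next, $T$ is surjective on $\Ext^1$ between irreducibles with $J$-low weights. Indeed, up to duality, an extension of $L(\bar y)$ by $L(\bar z)$ is given by a map $\Delta(\bar y)^1/\Delta(\bar y)^2\to L(\bar z)$. By Proposition \ref{radical}, this comes from a map $\Delta(y)^1/\Delta(y)^2\to L(z)$. In particular, (K1) also holds in $\sC_\mu$.

(a) By adjunction and (T2), the head of $T'N$ is obtained from that of $N$ by replacing each $L(\bar y)$ with $L(y)$, and $T'(N^1)\subseteq(T'N)^1$. Iterating gives the second inclusion.

For the first inclusion, we may assume that $N$ has a simple head. Then its layers $N_i=N^i/N^{i+1}$ alternate in parity. Put $X_i=T'(N^i)$ and $Y_i=\rad X_i$, so that $X_i\supseteq Y_i\supseteq X_{i+1}$. Let $H_i,B_i,S_i$ be the three radical layers of $X_i/X_{i+1}=T'N_i$. There is an extension $E$ of $H_i$ by $H_{i+1}$ with $TE=N^i/N^{i+2}$. The adjoint map $X_i\to E$ sends $Y_i$ into $H_{i+1}$, and on $X_{i+1}$ it is the projection onto the head. Hence
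$$Y_i/Y_{i+1}\cong\rad(T'N_i)\oplus H_{i+1}.$$
Let $Z_i\subseteq Y_i$ be the preimage of the socle $S_i$ of the first summand. Then $Y_i/Z_i\cong B_i\oplus H_{i+1}$, and $Z_i/Z_{i+1}$ has sections $S_i$, $B_{i+1}$, $H_{i+2}$. These three have the same parity, so $Z_i/Z_{i+1}$ is semisimple. Thus the series $X_0\supseteq Y_0\supseteq Z_0\supseteq Z_1\supseteq\cdots$ has semisimple sections, and $X_0^{n+2}\subseteq Z_n\subseteq X_n$.

(b) By (T4) and (K2), $M$ is graded, with $M^n=M_{\geq n}$. The factor $L(xs)$ occurs once in $M$. It lies in grade $1$, as one sees in the quotient $T'L(\bar x)$. So $\Delta(xs)$ is a graded submodule generated in grade $1$, which gives the first equality.

The inclusion $\Delta(xs)\to M$ is adjoint to an isomorphism $T\Delta(xs)\to\Delta(\bar x)$. By (a), $\Delta(xs)^{n+1}\subseteq M^{n+2}\subseteq T'(\Delta(\bar x)^n)$. Therefore $T(\Delta(xs)^{n+1})\subseteq\Delta(\bar x)^n$. The reverse inclusion holds because $T$ kills the head of $\Delta(xs)$ and preserves semisimplicity.

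(c) Use the notation of (a), with $N=\Delta(\bar x)$. In both cases $V^2\subseteq X_1$. Since $M/X_1$ has Loewy length $3$, we have $V\neq M$, and so $V\subseteq M^1$.

Now let $n=2$, and suppose $V\not\subseteq M^2$. Replacing $V$ by a submodule, we may assume that it has a simple head which occurs in $M^1/M^2$. This head has the parity opposite to $x$. Since $V^1\subseteq X_1$, the image of $V$ in $M/X_1$ lies in the socle $L(x)$, so it is zero. Since $V^2\subseteq X_2$, the image of $V$ in $X_1/X_2$ has Loewy length at most $2$. It therefore projects onto none of the summands $T'L(\bar y)$ of $X_1/X_2$, and so lies in the radical. Thus $V\subseteq Y_1\subseteq M^2$, a contradiction.
\end{proof}

\section{The main result}
Call a dominant alcove $y$ \emph{homogeneous} if $d(x,y)=0$ whenever $x$ and $y$ have opposite parity. By (\ref{brauer}), this says that the head of $P(y)_K$ has the parity of $y$, for every $\Gamma$. The parity condition of \S1 says that every $y$ is homogeneous.

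It suffices to test the parity condition on restricted weights. Indeed, let $\lambda=\lambda_0+p\lambda_1$ with $\lambda_0$ restricted. By the quantum and modular tensor product theorems, $d(\lambda,\nu)\neq0$ implies that $\nu\in w\cdot\lambda_0+p\lambda_1+p\mathbb Z\Phi$ for some $w$ with $d(\lambda_0,w\cdot\lambda_0)\neq0$. This set is $w\cdot\lambda+p\mathbb Z\Phi$, and translations in $W_p$ have even length.

Call $y$ \emph{special} if it is the lowest alcove at some vertex in $(p-1)\rho+pX^+$. We use two observations.
\begin{itemize}
\item[(S1)] Any dominant alcove is joined to a special one by a chain $y<ys<yss'<\cdots$. To see this, take a minimal gallery to a special alcove far inside the dominant chamber.
\item[(S2)] Let $y$ be special, let $J$ be attached to its vertex $\bar y$, and let $x$ be $J$-low. Then $x$ is a translate of $y$ by an element of $p\mathbb Z\Phi$, so it has the parity of $y$. Also $\Delta(\bar x)_K$ is irreducible, being the tensor product of the Steinberg module with a Frobenius twist of an irreducible.
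\end{itemize}

\begin{prop}\label{sufficient}
Assume the parity condition. Then $\Delta(x)$ is tight over $A_\Gamma$, for every finite ideal $\Gamma$ of dominant alcoves and every $x\in\Gamma$.
\end{prop}

\begin{proof}
Say that a lattice $M$ is \emph{tight at $y$} if $e_yM^n=e_yA_\Gamma^nM$ for all $n$ and all $\Gamma\ni y$ such that $M$ is an $A_\Gamma$-module. If $Q\to M$ is a surjection with $Q$ projective, this says that every map $P(y)\to M^n$ lifts to $Q^n$. Since $A_\Gamma^nM$ can only shrink as $\Gamma$ grows, it is enough to consider large adapted ideals. We must show that every $\Delta(x)$ is tight at every $y$. The parity condition is used only in the following form:
\begin{equation}\label{odd}
\text{if $y,z$ have opposite parity, every map $P(y)\to P(z)$ lands in $P(z)^1$.}
\end{equation}
In Steps 1--3 we take $J=\{s\}$, $xs>x$ and $z=ys>y$. Put $M=T'\Delta(\bar x)$, a quotient of $T'P(\bar x)=P(x)$.

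\smallskip\noindent\emph{Step 1: If $\Delta(x)$ is tight at $y$, then so is $\Delta(xs)$.}
The counit $M\to\Delta(xs)$ becomes surjective after applying $T$. It kills the submodule $\Delta(xs)$ of $M$, since $M_K$ is indecomposable. So it induces a map $\gamma:\Delta(x)\to\Delta(xs)$ with $T\gamma$ invertible. By Proposition \ref{radical} and Lemma \ref{wall}(b), $T\gamma$ maps $T(\Delta(x)^n)$ onto $T(\Delta(xs)^{n+1})$. Since $P(y)=T'P(\bar y)$, every map $P(y)\to\Delta(xs)^{n+1}$ therefore has the form $\gamma\phi$, with $\phi:P(y)\to\Delta(x)^n$. Lift $\phi$ to $P(x)^n$, and lift $\gamma$ to a map $P(x)\to P(xs)$. By (\ref{odd}), the composite lands in $P(xs)^{n+1}$.

\smallskip\noindent\emph{Step 2: If $\Delta(x)$ and $\Delta(xs)$ are tight at $z$, then so is $M$.}
Let $\psi:P(z)\to M^{n+1}$. Its composite with $M\to\Delta(x)$ lifts to $P(x)^{n+1}$. After subtracting the image of this lift, we may assume that $\psi$ lands in $\Delta(xs)\cap M^{n+1}=\Delta(xs)^n$. It then lifts to $P(xs)^n$. By (\ref{odd}), the map $P(xs)\to\Delta(xs)\subseteq M$ lifts to $P(x)^1$. Composing gives a lift of $\psi$ to $P(x)^{n+1}$.

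\smallskip\noindent\emph{Step 3: If $M$ is tight at $z$, then $\Delta(x)$ is tight at $y$.}
The projective module $TP(z)$ maps onto $T\Delta(z)=\Delta(\bar y)$. So there are maps
\begin{equation}\label{summand}
P(\bar y)\xrightarrow{\ \iota\ }TP(z)\xrightarrow{\ \varpi\ }P(\bar y),\qquad\varpi\iota=1.
\end{equation}
Their adjoints are maps $P(y)\to P(z)$ and $\varpi':P(z)\to P(y)$. By (\ref{odd}), $\iota$ lands in $T(P(z)^1)$ and $\varpi'$ lands in $P(y)^1$.

A map $P(y)\to\Delta(x)^n$ is adjoint to a map $\phi:P(\bar y)\to T(\Delta(x)^n)=\Delta(\bar x)^n$. By Lemma \ref{wall}(a), $T'\phi$ lands in $M^n$, so $(T'\phi)\varpi'$ lands in $M^{n+1}$. Lift the latter to $f:P(z)\to P(x)^{n+1}$. The adjoint $g:TP(z)\to P(\bar x)$ of $f$ lifts $\phi\varpi$, so $g\iota$ lifts $\phi$. Again by Lemma \ref{wall}(a),
$$f(P(z)^1)\subseteq P(x)^{n+2}\subseteq T'(P(\bar x)^n).$$
Thus $g$ sends $T(P(z)^1)$ into $P(\bar x)^n$, and so $g\iota$ lands in $P(\bar x)^n$. Now $T'(g\iota):P(y)\to P(x)^n$ is the required lift.

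\smallskip\noindent\emph{Step 4: Conclusion.}
First let $y$ be special, with $J$ and $T$ attached to its vertex. If $\bar x$ is not dominant, then $T\Delta(x)=0$, so $e_y\Delta(x)=0$. If $x$ is $J$-low, then $T(\Delta(x)^1)=0$ by (S2), so $e_y\Delta(x)^1=0$. In both cases $\Delta(x)$ is tight at $y$. Every other $x$ is reached from a $J$-low alcove by crossing walls $s\in J$ upward, and Step 1 applies at each crossing. So all $\Delta(x)$ are tight at $y$.

Next suppose that $ys>y$ and that all standard lattices are tight at $ys$. Take $J=\{s\}$. By Steps 2, 3 and 1, both $\Delta(x)$ and $\Delta(xs)$ are tight at $y$ whenever $xs>x$. The remaining standard lattices are killed by $T$, hence by $e_y$. The proposition now follows from (S1).
\end{proof}

\begin{prop}\label{necessary}
Suppose that $\gr A_\Gamma$ is a QHA with poset $\Gamma$ for every finite ideal $\Gamma$ of dominant alcoves. Then the parity condition holds.
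\end{prop}

\begin{proof}
Let $y$ be special, with $J$ and $T$ attached to its vertex. If $d(x,y)\neq0$, then $TL_K(x)\neq0$. So $x$ is $J$-low, and $y$ is homogeneous by (S2). By (S1), it remains to show that if $z=ys>y$ is homogeneous, then so is $y$.

Take $J=\{s\}$ and $A=A_\Gamma$ for a large adapted ideal. For a filtered $A_{\bar\Gamma}$-lattice $N$ with $F^0N=N$, put
\begin{align*}
E(N)&=A^2\,T'N+A^1\,T'(F^1N)+T'(F^2N),\\
H(N)&=\{m\in T'N\mid A^jm\subseteq T'(F^jN)\text{ for all }j\geq0\}.
\end{align*}
By Lemma \ref{wall}(a), $E(N)\subseteq H(N)$.

Equality holds for $N=\Delta(\bar x)\langle d\rangle$, $d\geq0$. This is clear if $d\geq2$. For $d\leq1$, note that $M=T'\Delta(\bar x)$ is tight over $A$, by (T4) and the surjectivity in Theorem \ref{criterion}. So Lemma \ref{wall}(c) gives $H(N)\subseteq M^{2-d}=A^{2-d}M\subseteq E(N)$.

Equality also passes through a strict extension $0\to N'\to N\to N''\to0$. Indeed, $E(N)$ maps onto $E(N'')$, while $H(N)$ maps into $H(N'')$ with kernel $H(N')$.

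Now take $N=TP(z)$, with $F^nN=T(P(z)^n)$. By Theorem \ref{criterion}, Proposition \ref{radical} and Lemma \ref{wall}(b), it is built by strict extensions from lattices $\Delta(\bar x)\langle d\rangle$, $d\geq0$. So $E(N)=H(N)$. The unit $\eta:P(z)\to T'N$ lands in $H(N)$, by naturality. Since $P(z)$ is projective, we can write
$$\eta=\eta_0+\eta_1+\eta_2,\qquad\eta_d:P(z)\to A^{2-d}\,T'(F^dN).$$
Here $\eta_d(P(z)^{d+1})\subseteq(T'N)^3\subseteq T'(N^1)$. The adjoints $\epsilon_d\in\End(N)$ therefore satisfy
\begin{equation}\label{eps}
\epsilon_0+\epsilon_1+\epsilon_2=1,\qquad\epsilon_d(N)\subseteq F^dN,\qquad\epsilon_d(F^{d+1}N)\subseteq N^1.
\end{equation}

Let $V$ be the head of $N_K$, with the induced filtration. By (\ref{eps}), $F^3V=0$. Write $V=V_+\oplus V_-$, where $V_+$ has the parity of $z$ and $V_-$ has the parity of $y$. Since $z$ is homogeneous, (K1) shows that the layers $F^nV/F^{n+1}V$ alternate in parity, starting with that of $z$. So $F^1V=V_-\oplus F^2V$ and $F^2V\subseteq V_+$.

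Each $\epsilon_d$ preserves $V_+$ and $V_-$. By (\ref{eps}), $\epsilon_0$ and $\epsilon_2$ vanish on $V_-$, so $\epsilon_1$ is the identity there. Also $\epsilon_1$ maps $V_+$ into $F^2V$ and kills $F^2V$. Hence $\epsilon_1^2$ induces the projection of $V$ onto $V_-$.

With $\iota,\varpi$ as in (\ref{summand}), the element $\varpi\epsilon_1^2\iota$ of the local ring $\End(P(\bar y))$ acts on the head of $P(\bar y)_K$ as the projection onto the part having the parity of $y$. This projection is a nonzero idempotent, so the element is a unit and the projection is the identity. Since $P(y)=T'P(\bar y)$, the head of $P(y)_K$ also has the parity of $y$.
\end{proof}

We can now prove the main theorem. Ideals in its statement refer to the dominance order.

\begin{theorem}\label{main}
Let $p>h$. The following statements are equivalent.
\begin{itemize}
\item[(a)] The parity condition holds.
\item[(b)] For every finite ideal $\Gamma$ of dominant weights, $\gr A_\Gamma$ is a split QHA over $\sO$ with poset $\Gamma$ and standard modules $\gr\Delta(\lambda)$, $\lambda\in\Gamma$.
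\item[(c)] For every finite ideal $\Gamma$ of $p$-regular dominant weights, $(\gr A_\Gamma)_k$ is a QHA with poset $\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a), and let $\Gamma$ be a finite ideal of dominant alcoves. By Proposition \ref{sufficient}, its left standard lattices are tight. So are the right ones, because $A_\Gamma$ has an anti-automorphism fixing the irreducible modules. By (K2) and Theorem \ref{criterion}, $\sC_0$ contains a balanced lattice of every weight.

Now let $\lambda$ be any dominant weight. Write $\lambda=\bar x$ for a suitable $\mu$ and a $J$-low alcove $x$, and let $X$ be balanced of weight $x$. Filter $TX$ by the $T(F^nX)$. By (T2), this is a filtered lattice with the composition factors required for weight $\lambda$. By Proposition \ref{radical}, we have filtered maps $\Delta(\lambda)\to TX\to\nabla(\lambda)$. They are strict by Lemma \ref{strict}, since $T$ is exact and commutes with forming $(\gr\,\cdot\,)_k$. So $TX$ is balanced of weight $\lambda$, and Theorem \ref{criterion} gives (b).

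Statement (b) implies (c), on passing to the regular blocks. Finally, any finite ideal of dominant alcoves is contained in an ideal as in (c), and the conditions of Theorem \ref{criterion} pass to smaller ideals. So (c) implies (a) by Proposition \ref{necessary}.
\end{proof}

\begin{cor}\label{lcf}
Let $p>h$, and assume that the Lusztig character formula holds in characteristic $p$ for the restricted $p$-regular weights. Then $\gr A_\Gamma$ is a split QHA with standard modules $\gr\Delta(\lambda)$, for every finite ideal $\Gamma$ of dominant weights.
\end{cor}

\begin{proof}
The hypothesis says that $d(\lambda,\nu)=0$ for restricted $p$-regular $\lambda$ and $\nu\neq\lambda$.
\end{proof}

For a given root system, the corollary applies to all sufficiently large $p$ by \cite{AJS}.

\section{Failure of the parity condition}
Let $W$ be the Weyl group of $\Phi$. For $z\in W$, let $\sE_z$ be the indecomposable self-dual parity sheaf \cite{JMW}, with coefficients in $k$, on the flag variety of the complex dual group. We use the standard basis $H_x$ of the Hecke algebra, with $H_s^2=1+(v^{-1}-v)H_s$, and the Kazhdan--Lusztig basis $b_z=\sum_xh_{x,z}H_x$. Put $\ch\sF=\sum_{x,j}\dim\sH^j(\sF)_x\,v^{-\ell(x)-j}H_x$. The $p$-canonical basis is
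$$\pb_z=\ch\sE_z=\sum_x\ph_{x,z}H_x=\sum_xa_{x,z}b_x.$$

Its structure constants and the $a_{x,z}$ are self-dual elements of $\mathbb N[v,v^{-1}]$. Also $a_{x,z}=a_{x^{-1},z^{-1}}$, and if $a_{x,z}\neq0$, then every descent of $z$ is a descent of $x$ \cite[Prop.~4.2]{JW}. The sheaf $\sE_z$ is perverse exactly when all $a_{x,z}$ are constants. In that case $\ph_{x,z}$ is a polynomial in $v$ with constant term $a_{x,z}$.

\begin{prop}\label{perverse}
If $p>h$ and the parity condition holds, then every $\sE_z$ is perverse.
\end{prop}

\begin{proof}
For $x\in W$, put $\lambda_x=(p-1)\rho+x\rho$. These are linked $p$-regular weights, one in each alcove at the vertex $(p-1)\rho$. Since passing from an alcove to its vertex of a given type respects $\uparrow$, they form an interval for $\uparrow$. Soergel's theorem \cite[Thm.~1.2]{So} states that $[\Delta(\lambda_x)_k:L(\lambda_z)]=\ph_{x,z}(1)$. The quantum character formula and Kazhdan--Lusztig inversion give $[\Delta(\lambda_x)_K:L_K(\lambda_z)]=h_{x,z}(1)$. Comparing the two shows that $d(\lambda_x,\lambda_z)=a_{x,z}(1)$. So $a_{x,z}=0$ whenever $\ell(z)-\ell(x)$ is odd.

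Now use induction on $\ell(z)$. Choose $s$ with $zs<z$. In $\pb_{zs}b_s=\sum_xa_{x,zs}b_xb_s$, the coefficient of $b_x$ is constant unless $a_{x,zs}\neq0$. In that case $\ell(z)-\ell(x)$ is odd, so $a_{x,z}=0$. Since $\pb_{zs}b_s-\pb_z$ has non-negative coefficients in the basis $b_x$, all $a_{x,z}$ are constants.
\end{proof}

Say that $p$ is \emph{torsion for $S_n$} if $\pb_z\neq b_z$ for some $z\in S_n$. The next result holds for every prime $p$. Its proof is in Appendix II.

\begin{theorem}\label{doubling}
If $p$ is torsion for $S_n$, then $\sE_w$ is not perverse for some $w\in S_{2n-2}$.
\end{theorem}

\begin{lemma}\label{torsion}
The prime $233$ is torsion for $S_{41}$. There is a constant $C$ such that every odd prime $p$ is torsion for some $S_n$ with $n\leq C\log p$.
\end{lemma}

\begin{proof}
We follow Williamson's method \cite{Wi}. Suppose that a nonzero integer is obtained from $1\in\mathbb Z[x_1,\dots,x_4]$ by applying divided differences $\partial_i$, interspersed with $m$ multiplications by $x_1$ or $x_4$. By \cite[Thm.~1.1, Cor.~4.2]{Wi}, its odd prime factors are torsion for $S_{m+4}$. Consider the operators
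$$Uf=\partial_2\partial_1\bigl(x_1^2\,\partial_1(x_1f)\bigr),\qquad U'f=-\partial_2\partial_3\bigl(x_4^2\,\partial_3(x_4f)\bigr).$$
Work modulo $x_1+\cdots+x_4$, and put $\alpha=x_1$ and $\beta=-x_4$. Then $U\alpha=U'\beta=\alpha+\beta$, $U\beta=\beta$ and $U'\alpha=\alpha$. So $U$ and $U'$ act as the two elementary generators of $SL_2(\mathbb Z)$, and $\partial_1$ reads off the coefficient of $\alpha$. The upper left entry of a word of length $l$ in $U,U'$ is a positive integer, and its odd prime factors are therefore torsion for $S_{3l+5}$. The word $(U'U)^6$ gives $233$.

The Cayley graphs of $SL_2(\mathbb F_p)$ for these generators are expanders \cite[\S4.4]{Lu}. That is, there is an $\varepsilon>0$, independent of $p$, such that any subset $Y$ containing at most half of the group has $|gY\setminus Y|\geq\varepsilon|Y|$ for some $g\in\{U^{\pm1},U'^{\pm1}\}$. Since $|g^{-1}Y\setminus Y|=|gY\setminus Y|$, inverses are not needed. So words of length $O(\log p)$ in $U,U'$ fill more than half of the group, and products of two such words fill all of it. One of them has upper left entry divisible by $p$.
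\end{proof}

\begin{theorem}\label{counter}
In each of the following cases there is a finite ideal $\Gamma$ of $p$-regular dominant weights such that neither $\gr A_\Gamma$ nor $(\gr A_\Gamma)_k$ is a QHA with poset $\Gamma$.
\begin{itemize}
\item[(a)] $\Phi$ has type $A_{79}$ and $p=233$. (Here $2h-2=158$.)
\item[(b)] $\Phi$ is any irreducible root system and $p$ is any prime with $h<p<c^h$, where $c>1$ is a suitable absolute constant.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{perverse} and Theorems \ref{main} and \ref{criterion}, it suffices to find a non-perverse $\sE_w$. We may look for $w$ in a standard parabolic subgroup of $W$. In case (a), Lemma \ref{torsion} and Theorem \ref{doubling} give one in $S_{80}$. If $\Phi$ is classical, then $W$ has a standard parabolic subgroup $S_m$ with $m\geq h/2$, so the same results apply once $2C\log p\leq h/2$. Choose $c>1$ with $c\leq e^{1/(4C)}$, and so close to $1$ that the range in (b) is empty for the exceptional types.
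\end{proof}

\section{Appendix I: Radical series on singular facets}
We prove Proposition \ref{radical}. By purity and duality, it suffices to treat standard modules over $\mathbb C$. We omit the subscript, and identify modules in the principal block with perverse sheaves. Ext groups can be computed in the constructible derived category \cite[Cor.~3.3.2]{BGS}.

Let $y$ be $J$-low, and put $I=T'\nabla(\bar y)$. By (T4), $I$ has a grading in grades $\leq0$, with socle $L(y)$ in grade $0$. It contains $\nabla(y)$ as a graded submodule. We claim that
\begin{equation}\label{linear}
\ext^1(L(z),I\langle n\rangle)=0\quad\text{for all $z$ and all $n\neq1$.}
\end{equation}

The cells labeled by $yW_J$ form one orbit $Y$ of the parahoric subgroup of type $J$. Let $j$ be its inclusion. For a suitable $\mathbb G_m$-action, $Y$ is the attracting set of a component of the fixed locus. That component is the flag variety of the Levi factor, $Y$ is an affine bundle over it, and the cells of $Y$ are the preimages of Schubert cells. The hyperbolic localization of an intersection complex is a sum of shifted intersection complexes \cite[Thm.~2]{Br}. So each $j^*L(z)$ is a sum of shifts of objects $j^*L(yw)$, $w\in W_J$.

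By (T3), both $I$ and $\nabla(y)$ are derived direct images from $Y$. For $w\in W_J$, it follows that
$$\Hom(j^*L(yw),j^*I[i])=\Ext^i(L(yw),I)=\Ext^i(TL(yw),\nabla(\bar y)).$$
This vanishes unless $w=1$ and $i=0$, and then it is spanned by a map factoring through $\nabla(y)$. Hence $\Hom(\sF,j^*\nabla(y)[i])\to\Hom(\sF,j^*I[i])$ is surjective for all $i$ when $\sF=j^*L(yw)$, and therefore also when $\sF=j^*L(z)$. So $\Ext^1(L(z),\nabla(y))\to\Ext^1(L(z),I)$ is surjective, and (\ref{linear}) follows from (K2).

Now let $x$ be $J$-low. Grade $\Delta=\Delta(x)$ so that $\Delta^m=\Delta_{\geq m}$. Let $m\geq0$, and let $f:\Delta^m\to I\langle n\rangle$ be a graded map. If $n\leq m$, then $f$ kills $\Delta^{m+1}$ for reasons of grade. If $n>m$, then (\ref{linear}) gives $\ext^1(\Delta/\Delta^m,I\langle n\rangle)=0$, so $f$ extends to $\Delta$. But $\Hom(\Delta,I)=\Hom(\Delta(\bar x),\nabla(\bar y))$ is zero unless $x=y$, and then it is spanned by the grade $0$ map through $L(y)$. So $f=0$.

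Thus every homomorphism $\Delta^m\to I$ kills $\Delta^{m+1}$. By adjunction, every homomorphism $T(\Delta^m)\to\nabla(\bar y)$ kills $T(\Delta^{m+1})$. As $y$ is arbitrary, $T(\Delta^{m+1})\subseteq\rad T(\Delta^m)$. The reverse inclusion follows from (T2), and induction on $m$ finishes the proof.\qed

\section{Appendix II: Non-perverse parity sheaves}
We prove Theorem \ref{doubling}. Suppose that $p$ is torsion for $S_n$, but that all $\sE_w$, $w\in S_{2n-2}$, are perverse. Then they are also all perverse for $S_n$. We will glue two copies of a torsion example along a projective line and reach a contradiction. The first step uses star operations; their compatibility with $p$-canonical bases is due to Jensen \cite{Je}.

\begin{lemma}\label{descent}
There are $y,z\in S_n$ and a simple reflection $s$ with $a_{y,z}\neq0$, $ys<y$ and $zs>z$.
\end{lemma}

\begin{proof}
Suppose not. Then, for every $z$, all elements of $\Sigma_z=\{y\mid a_{y,z}\neq0\}$ have the same right descent set. For adjacent simple reflections $s,t$, let $D_{s,t}=\{w\mid ws<w<wt\}$. The star operation is a bijection $w\mapsto w^*$ from $D_{s,t}$ to $D_{t,s}$. We have $b_wb_t\equiv b_{w^*}$ modulo the span of those $b_x$ for which both $s$ and $t$ are descents. That span is also spanned by the corresponding $\pb_x$.

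Similarly, the $\pb_w$ with $w\in D_{s,t}$ are a basis for the span of the $b_w$ with $w\in D_{s,t}$. So the linear map $b_w\mapsto b_{w^*}$ has a non-negative integer matrix in the $p$-canonical bases. The same holds for its inverse, so it is a permutation matrix. Hence star operations permute the sets $\Sigma_z$.

It follows that all elements of $\Sigma_z$ have the same generalized $\tau$-invariant. By \cite[Thm.~6.5]{Vo}, they have the same Robinson--Schensted recording tableau. Taking inverses, they also have the same insertion tableau. So $\Sigma_z=\{z\}$ for all $z$, contrary to the assumption that $p$ is torsion.
\end{proof}

Fix such $z$ and $s=(i,i+1)$, and choose $y$ of maximal length $d$ subject to $a_{y,z}\neq0$ and $ys<y$. Divide $\{1,\dots,2n-2\}$ into five consecutive blocks, of sizes
$$i-1,\quad i-1,\quad2,\quad n-i-1,\quad n-i-1.$$
Let $S_n$ act on the union of the middle three, so that $s$ acts on the central block. Let $u$ exchange the first two blocks and exchange the last two, preserving the order within each. Then $u$ is minimal in $S_nuS_n$, it commutes with $s$, and $S_n\cap uS_nu^{-1}=\langle s\rangle$. Each element of $S_nuS_n$ is therefore uniquely $x_1tux_2^{-1}$, with $x_1,x_2\in S_n$, $x_js>x_j$ and $t\in\langle s\rangle$, and lengths add in this product. Put
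$$w=yu(ys)^{-1},\qquad\sM=\sE_z*\sE_u*\sE_{z^{-1}}.$$
Then $\ell(w)=2d+\ell(u)-1$. The convolution $\sM$ is a self-dual parity complex \cite[\S4.1]{JMW}.

\begin{lemma}\label{occurs}
$\sE_w[1]$ is a direct summand of $\sM$.
\end{lemma}

\begin{proof}
The part of $\ch\sM$ supported on $S_nuS_n$ is
$$\sum_{x_1,x_2}H_{x_1}\bigl(\ph_{x_1,z}+\ph_{x_1s,z}H_s\bigr)\bigl(\ph_{x_2,z}+\ph_{x_2s,z}H_s\bigr)H_uH_{x_2^{-1}}.$$
Negative powers of $v$ come only from $H_s^2$. They are the terms $v^{-1}a_{x_1s,z}a_{x_2s,z}H_{x_1sux_2^{-1}}$. By the choice of $y$, the element $w$ occurs among these, and it has maximal length among those that occur.

Some summand $\sE_x[m]$ of $\sM$ contributes the term $v^{-1}H_w$. Then $x\geq w$, so $x\in S_nuS_n$, this double coset being open in the support of $\sM$. Since $\sE_x$ is perverse, $m<0$. So $H_x$ also occurs with a negative power of $v$, which forces $x=w$ and $m=-1$. Now apply duality.
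\end{proof}

Let $i_w$ be the inclusion of the cell of $w$. The next lemma contradicts Lemma \ref{occurs}, and so completes the proof of Theorem \ref{doubling}.

\begin{lemma}
The natural map $i_w^!\sM\to i_w^*\sM$ is zero on cohomology sheaves in degree $-\ell(w)-1$.
\end{lemma}

\begin{proof}
Let $B\subseteq P\subseteq GL_{2n-2}(\mathbb C)$ be the Borel subgroup and the standard parabolic subgroup with Weyl group $S_n$. Regard permutations as matrices. In $P/B$, let $C_y$ be the cell of $y$, and let $\iota:C\to P/B$ be the inclusion of $C=C_y\cup C_{ys}$. Then $C$ is smooth and irreducible of dimension $d$. Put
$$\sA=\iota^!\sE_z[-d],\qquad\sB=\iota^*\sE_z[-d],$$
and let $\phi:\sA\to\sB$ be the natural map. We need two facts.
\begin{itemize}
\item[(i)] $\sA$ has no cohomology in negative degrees, and $\sH^0(\sA)$ is a constant sheaf.
\item[(ii)] For $a\in H^0(C,\sA)$, the class $\phi(a)\in H^0(C,\sB)$ restricts to zero on $C_y$.
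\end{itemize}

Since $\sE_z$ is perverse, $\sB$ has cohomology only in degrees $\leq1$. It has nonzero cohomology in degree $0$, because $a_{y,z}\neq0$. So by parity it lies in degrees $\leq0$. Verdier duality gives $\sA=R\mathcal Hom(\sB,k_C)$. Hence $\sA$ lies in degrees $\geq0$, and $\sH^0(\sA)=\mathcal Hom(\sH^0(\sB),k_C)$. Now $k_C$ is the underived direct image of the constant sheaf on $C_y$. So $\sH^0(\sA)$ is also the underived direct image of a constant sheaf on $C_y$, which proves (i).

Suppose that $\sH^0(\phi)$ were nonzero on $C_y$. Then $k_{C_y}[d]$ would split off from the restriction of $\sE_z$ to the open union of the cells $\geq y$. But that restriction is indecomposable \cite[Prop.~2.11]{JMW}, and $y\neq z$. So $\sH^0(\phi)$ vanishes on the affine space $C_y$, which proves (ii).

Pull $\sM$ back to the group, without shift, and restrict it to $\Omega=PuP$. Put $Q=P\cap uPu^{-1}$ and $Q_0=B\cap uBu^{-1}$. These groups act on $P\times P$ by $(g_1,g_2)q=(g_1q,g_2u^{-1}qu)$. The variety $\widetilde\Omega=(P\times P)/Q_0$ has maps
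$$\pi:\widetilde\Omega\to\Omega,\quad(g_1,g_2)\mapsto g_1ug_2^{-1},\qquad\text{and}\qquad r:\widetilde\Omega\to P/B\times P/B,$$
with $r$ smooth. Since $u$ is minimal in its double coset, $\pi$ is the part of the convolution map lying over $\Omega$. So
$$\sM|_\Omega=\pi_*r^*(\sE_z\boxtimes\sE_z)[\ell(u)].$$

The fibers of $\pi$ are copies of $Q/Q_0$. This is the flag variety $\mathbb P^1$ of the subgroup $SL_2$ attached to $s$, and that subgroup commutes with $u$. On the fiber over $w$, the map $r$ is $(f_1,f_2)$, where
$$f_1(q)=yqB,\qquad f_2(q)=ysqB\qquad(q\in SL_2).$$
Both maps land in $C$. So $\pi^{-1}(BwB)$ is contained in the irreducible variety $r^{-1}(C\times C)$. It is open there, since both have dimension $2d+\ell(u)+\dim B$. By base change and the K\"unneth formula, the stalk at $w$ of the map in the lemma is
$$H^0(\mathbb P^1,f_1^*\sA\otimes f_2^*\sA)\longrightarrow H^0(\mathbb P^1,f_1^*\sB\otimes f_2^*\sB).$$

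By (i), the source is spanned by products $f_1^*a_1\cup f_2^*a_2$, with $a_1,a_2\in H^0(C,\sA)$. Such a product maps to $f_1^*\phi(a_1)\cup f_2^*\phi(a_2)$. By (ii), the $j$th factor vanishes on the open set $f_j^{-1}(C_y)$. Each of these two open sets omits one point of $\mathbb P^1$, given by $sq\in B$ for $j=1$ and by $q\in B$ for $j=2$. The two points are distinct, so the open sets cover $\mathbb P^1$. The cup product is therefore zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} P.~Achar and S.~Riche, Modular perverse sheaves on flag varieties III: positivity conditions, arXiv:1408.4189.

\bibitem{AJS} H.~Andersen, J.~Jantzen and W.~Soergel, \emph{Representations of quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque 220 (1994).

\bibitem{APW} H.~Andersen, P.~Polo and K.~Wen, Representations of quantum algebras, \emph{Invent. Math.} 104 (1991).

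\bibitem{ABG} S.~Arkhipov, R.~Bezrukavnikov and V.~Ginzburg, Quantum groups, the loop Grassmannian, and the Springer resolution, \emph{J. Amer. Math. Soc.} 17 (2004).

\bibitem{BT} J.~Baine and D.~Tubbenhauer, Torsion proliferation, arXiv:2609.31781.

\bibitem{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, Koszul duality patterns in representation theory, \emph{J. Amer. Math. Soc.} 9 (1996).

\bibitem{Br} T.~Braden, Hyperbolic localization of intersection cohomology, \emph{Transform. Groups} 8 (2003).

\bibitem{CPS} E.~Cline, B.~Parshall and L.~Scott, Integral and graded quasi-hereditary algebras, I, \emph{J. Algebra} 131 (1990).

\bibitem{DS} J.~Du and L.~Scott, Lusztig conjectures, old and new, I, \emph{J. Reine Angew. Math.} 455 (1994).

\bibitem{Ha} A.~Hazi, Balanced semisimple filtrations for tilting modules, arXiv:1510.02596.

\bibitem{Ir} R.~Irving, Projective modules in the category $\mathcal O_S$: Loewy series, \emph{Trans. Amer. Math. Soc.} 291 (1985).

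\bibitem{Ja} J.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{Je} L.~T.~Jensen, The ABC of $p$-cells, \emph{Selecta Math.} 26 (2020).

\bibitem{JW} L.~T.~Jensen and G.~Williamson, The $p$-canonical basis for Hecke algebras, \emph{Contemp. Math.} 683 (2017).

\bibitem{JMW} D.~Juteau, C.~Mautner and G.~Williamson, Parity sheaves, \emph{J. Amer. Math. Soc.} 27 (2014).

\bibitem{Ko} H.~Ko, Cohomology in singular blocks for a quantum group at a root of unity, arXiv:1605.04556.

\bibitem{Li} N.~Libedinsky, Light leaves and Lusztig's conjecture, arXiv:1304.1448.

\bibitem{LW} N.~Libedinsky and G.~Williamson, A non-perverse Soergel bimodule in type $A$, \emph{C. R. Math. Acad. Sci. Paris} 355 (2017).

\bibitem{Lu} A.~Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Birkh\"auser, 1994.

\bibitem{Mc} P.~McNamara, Non-perverse parity sheaves on the flag variety, arXiv:1812.00178.

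\bibitem{PS1} B.~Parshall and L.~Scott, Forced gradings in integral quasi-hereditary algebras with applications to quantum groups, arXiv:1203.1550.

\bibitem{PS2} B.~Parshall and L.~Scott, A new approach to the Koszul property in representation theory using graded subalgebras, arXiv:0910.0633.

\bibitem{PS3} B.~Parshall and L.~Scott, New graded methods in the homological algebra of semisimple algebraic groups, arXiv:1304.1461.

\bibitem{PS4} B.~Parshall and L.~Scott, Q-Koszul algebras and three conjectures, arXiv:1405.4419.

\bibitem{So} W.~Soergel, On the relation between intersection cohomology and representation theory in positive characteristic, \emph{J. Pure Appl. Algebra} 152 (2000).

\bibitem{Vo} D.~Vogan, A generalized $\tau$-invariant for the primitive spectrum of a semisimple Lie algebra, \emph{Math. Ann.} 242 (1979).

\bibitem{Wi} G.~Williamson, Schubert calculus and torsion explosion, with an appendix joint with A.~Kontorovich and P.~McNamara, \emph{J. Amer. Math. Soc.} 30 (2017); arXiv:1309.5055.

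\end{thebibliography}

\end{document}
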